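\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Lifting Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\fcurv}{\mathrm{fcurv}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CS}{\mathbb{CS}_P(\mathcal{G}_\Gamma)}
\newcommand{\Triv}{\mathrm{Triv}^{\nabla}}
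\newcommand{\Lift}{\mathrm{Lift}^{\nabla}}

\title{A direct proof of the lifting theorem\\ for non-abelian bundle gerbes with adjusted connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lifting theorem of T\'ellez-Dom\'inguez and Waldorf identifies trivializations of a Chern-Simons 2-gerbe with non-abelian bundle gerbes carrying adapted and adjusted connections. We prove its bicategorical form by observing that a trivialization already is such a bundle gerbe, with the same total space and the same product. The connections correspond under an affine change of variables. This gives one explicit 2-functor, strictly natural in the principal bundle, and uses neither \v Cech cocycles nor descent for gerbes.
\end{abstract}

\tableofcontents

\section{Introduction}

Lifting a principal bundle along a central extension of Lie groups is the same problem as trivializing an abelian bundle gerbe \cite{Mur96}. One categorical level higher, the extension is replaced by a central crossed module $\Gamma=(H\xrightarrow{t}G)$ with kernel $A$ and cokernel $F$. The lifts of a principal $F$-bundle $P$ are then non-abelian bundle gerbes \cite{ACJ05}, and the obstruction is a Chern-Simons bundle 2-gerbe $\CS$ \cite{CJMSW05,Wal10}. For the string 2-group, lifts and trivializations are two definitions of a string structure.

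Without connections, Nikolaus and Waldorf proved that the two notions agree \cite[Thm.~4.2.7]{NW13}. To lift a connection that is not flat, one equips $\Gamma$ with an adjustment $\kappa\colon G\times\fg\to\fh$ \cite{KS20,RSW22}. T\'ellez-Dom\'inguez showed that $\kappa$ yields a connection on the Chern-Simons 2-gerbe, and compared the two notions on the level of cocycles \cite{TD23}. Waldorf then introduced adjusted connections on non-abelian bundle gerbes and obtained the following global statement \cite[\S 6.2]{Wal26}. We give a new proof of it; see Theorem~\ref{thm:lifting}.

\begin{maintheorem}
Fix a smoothly separable, central crossed module $\Gamma$, a splitting $u$, and an adjustment $\kappa$ adapted to $u$. For every principal $F$-bundle $P$ with connection there is an equivalence of bicategories
\[
\left\{\begin{array}{c}\text{trivializations of }\CS\\ \text{with compatible connection}\end{array}\right\}
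\;\cong\;
\left\{\begin{array}{c}\text{lifts of $P$ to a $\Gamma$-bundle gerbe with}\\ \text{adapted and adjusted connection}\end{array}\right\}.
\]
It is natural in connection-preserving isomorphisms of $P$, and it takes the covariant derivative of a trivialization to the adjusted curvature of the lift.
\end{maintheorem}

The proof in \cite{Wal26} extends the abelian gerbe of a trivialization to a $\Gamma$-bundle gerbe over $P$ and descends it to the base $M$. To build the descent datum it develops adjusted shifts of connections, a half-braiding, and a trivialization of the extended gerbe $i_*\mathcal G_\Gamma$ with a coherent multiplicativity 2-morphism. A reduction theorem and the 2-stack property then give a cospan of equivalences.

None of these tools is needed. A trivialization contains a surjective submersion $s\colon Y\to P$ and a principal $A$-bundle $Q$ over
\[
K=\{(y',g,y)\in Y\times G\times Y \mid s(y')\,p(g)=s(y)\},
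\]
where $p\colon G\to F$ is the projection. Now $K$ is a principal $H/A$-bundle over $Y\times_MY$, and the composite
\[
Q\longrightarrow K\longrightarrow Y\times_MY
\]
is a principal $H$-bundle. It has the anchor $g$, and the 2-morphism of the trivialization is an associative product on it. Thus $Q$ is a $\Gamma$-bundle gerbe over $M$. The abelian gerbe over $P$ is recovered as the part of $Q$ where $g=1$, and the same holds for morphisms.

Section~\ref{sec:local} contains all calculations with differential forms. Section~\ref{sec:gerbes} recalls bundle gerbes, and Section~\ref{sec:lifting} carries out the argument above. From \cite{Wal26} we take the definitions of the two bicategories and of $\CS$, but no step of the comparison.

Several ingredients have precedents. The passage from an adapted connection to $\fa$-valued forms is due to T\'ellez-Dom\'inguez \cite{TD23}; Section~\ref{sec:abelian} is a short derivation of a version of it, which we apply on total spaces instead of open covers. Viewing an $H$-bundle as an $A$-bundle over an $H/A$-bundle is Murray's lifting argument \cite{Mur96}, and the fibre of the anchor over $1$ appears in the reduction theory of \cite{NW13}. Gerbes are treated as groupoid extensions in \cite{BX11}. The action of a crossed module on $P$ is used to describe string structures in \cite{MRSV17} and to rigidify the Chern-Simons 2-gerbe in \cite{RV22}. Our treatment of morphisms imitates Dade's theorem that a graded module over a strongly graded ring is induced from its neutral component \cite{Dad80}.

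\section{Lie 2-groups and connections}
\label{sec:local}

In this section we rewrite adapted connections and their gauge transformations in terms of $\fa$-valued forms. Lie groups and manifolds may be Fr\'echet. We suppress pullbacks along projections and write other pullbacks by substitution. For instance, $\lambda(xh)$ is the pullback of $\lambda$ along $(x,h)\mapsto xh$.

\subsection{Adjustments}

Let $\Gamma$ be a crossed module of Lie groups, with homomorphism $t\colon H\to G$ and action $\alpha$ of $G$ on $H$. Put $A:=\ker t$, and let $p\colon G\to F:=G/t(H)$ be the projection. We assume that $\Gamma$ is \emph{central}, i.e.\ $G$ acts trivially on $A$, and \emph{smoothly separable}, so that $H\to H/A$ is a principal $A$-bundle and $p$ is a principal bundle for $t(H)\cong H/A$. The differentials of $t$, $p$ and $\alpha_g$ are denoted by the same letters, and $\alpha_*$ is the action of $\fg$ on $\fh$. We put $\tilde\alpha_h(g):=h^{-1}\alpha(g,h)$. The left and right Maurer-Cartan forms are $\theta$ and $\bar\theta$.

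We fix a \emph{splitting}, i.e.\ a continuous linear map $u\colon\fg\to\fh$ with $tut=t$ and $utu=u$. It determines the projection $j:=\id-ut\colon\fh\to\fa$ and the section $q\colon\ff\to\fg$ with $qp=\id-tu$. We also fix an \emph{adjustment adapted to $u$}. This is a smooth map $\kappa\colon G\times\fg\to\fh$, linear in $\fg$, such that for $V\in\fg$ and $W\in\fh$
\begin{align}
\kappa(g_1g_2,V)&=\kappa(g_1,\Ad_{g_2}V)+\kappa(g_2,V),\label{K1}\\
\kappa(t(h)^{-1},V)&=(\tilde\alpha_h)_*V,\label{K2}\\
\kappa(g,tW)&=\alpha_gW-W,\label{K3}\\
t\kappa(g,V)&=tu(\Ad_gV-V).\label{K4}
\end{align}

We derive some standard consequences, cf.\ \cite{TD23,LW25}. Let $\kappa_*\colon\fg\times\fg\to\fh$ be the derivative of $\kappa$ in the first argument at $1$. Differentiating \eqref{K2} and \eqref{K3} gives
\begin{equation}\label{K5}
\kappa_*(V,tW)=\alpha_*(V,W)=-\kappa_*(tW,V).
\end{equation}
By \eqref{K1}, the derivative of $\kappa(-,V_2)$ at $g$ in the direction $(\Ad_gV_1)g=gV_1$ is
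\begin{equation}\label{K6}
\kappa_*(\Ad_gV_1,\Ad_gV_2)=\kappa_*(V_1,V_2)+\kappa(g,[V_1,V_2]).
\end{equation}
Since $t(\tilde\alpha_h)_*V=\Ad_{t(h)}^{-1}V-V$, equations \eqref{K3}, \eqref{K2} and \eqref{K1} give
\begin{equation}\label{K7}
\alpha_g^{-1}(\tilde\alpha_h)_*V=\kappa\big((t(h)g)^{-1},V\big)-\kappa(g^{-1},V).
\end{equation}
The symmetric part of $\kappa_*$ is $\fa$-valued by \eqref{K4}, descends to $\ff$ by \eqref{K5}, and is invariant by \eqref{K6}. We write it as
\[
\langle pV_1,pV_2\rangle:=\tfrac12\big(\kappa_*(V_1,V_2)+\kappa_*(V_2,V_1)\big).
\]
For a $\fg$-valued 1-form $\xi$ we abbreviate
\[
R(\xi):=\dd\xi+\tfrac12[\xi\wedge\xi]\quad\text{and}\quad\chi(\xi):=\tfrac12\kappa_*(\xi\wedge\xi).
\]
The Chern-Simons 2-gerbe is built from the following $\fa$-valued forms, in which $\eta$ is an $\ff$-valued 1-form:
\begin{equation}\label{forms}
\begin{gathered}
B_\Gamma(g):=j\chi(g^*\theta),\qquad
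\omega_\Gamma(h,g):=j\alpha_g^{-1}(h^*\theta),\qquad
\tau(g_1,g_2):=j\kappa(g_2^{-1},g_1^*\theta),\\
c(\eta,g):=B_\Gamma(g)+\langle\eta\wedge p\,g^*\bar\theta\rangle,\qquad
C(\eta):=\langle\eta\wedge\dd\eta\rangle+\tfrac13\langle\eta\wedge[\eta\wedge\eta]\rangle.
\end{gathered}
\end{equation}
For the constant map $1$ we have
\begin{equation}\label{normalized}
c(\eta,1)=0\quad\text{and}\quad\tau(1,g)=\tau(g,1)=0.
\end{equation}

\subsection{Connections in abelian variables}
\label{sec:abelian}

A \emph{$\Gamma$-connection} on a manifold $U$ is a pair $(\xi,B)\in\Omega^1(U,\fg)\times\Omega^2(U,\fh)$. It is \emph{adapted} if $u$ annihilates its fake curvature $\fcurv(\xi,B):=R(\xi)-tB$. Its \emph{adjusted curvature} is
\[
\curv_\kappa(\xi,B):=\dd B+\alpha_*(\xi\wedge B)+\kappa_*(\xi\wedge\fcurv(\xi,B))=\dd B+\kappa_*(\xi\wedge R(\xi)).
\]
We call $b:=j(B-\chi(\xi))\in\Omega^2(U,\fa)$ its \emph{abelian curving}.

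\begin{lemma}\label{lem:curving}
For all $\xi\in\Omega^1(U,\fg)$ and $b\in\Omega^2(U,\fa)$ there is exactly one adapted $\Gamma$-connection $(\xi,B)$ with abelian curving $b$. It satisfies $\curv_\kappa(\xi,B)=\dd b+C(p\xi)$.
\end{lemma}

\begin{proof}
By \eqref{K4} we have $ut\chi(\xi)=\frac12u[\xi\wedge\xi]$. So adaptedness means $ut(B-\chi(\xi))=u\,\dd\xi$, that is,
\[
B=b+u\,\dd\xi+\chi(\xi).
\]
As $\dd\chi(\xi)+\kappa_*(\xi\wedge\dd\xi)=\langle p\xi\wedge p\,\dd\xi\rangle$, the adjusted curvature is $\dd b+\langle p\xi\wedge p\,\dd\xi\rangle+\frac12\kappa_*(\xi\wedge[\xi\wedge\xi])$. Differentiating \eqref{K6} at $g=1$ and antisymmetrizing gives $\kappa_*([\xi\wedge\xi]\wedge\xi)=2\kappa_*(\xi\wedge[\xi\wedge\xi])$. Hence the last term is $\frac13\langle p\xi\wedge p[\xi\wedge\xi]\rangle$.
\end{proof}

A \emph{gauge transformation} $\gamma=(g,\varphi)\colon\xi\to\xi'$ consists of $g\colon U\to G$ and $\varphi\in\Omega^1(U,\fh)$ with
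\begin{equation}\label{gauge}
\xi'+t\varphi=\Ad_g(\xi-g^*\theta).
\end{equation}
Gauge transformations form a groupoid under $(g_1,\varphi_1)(g_2,\varphi_2):=(g_1g_2,\varphi_1+\alpha_{g_1}\varphi_2)$. A map $h\colon U\to H$ turns $\gamma$ into another gauge transformation $\xi\to\xi'$, namely
\[
\gamma\cdot h:=\big(t(h)^{-1}g,\ \Ad_h^{-1}\varphi+(\tilde\alpha_h)_*\xi'+h^*\theta\big).
\]
Given $\Gamma$-connections $(\xi,B)$ and $(\xi',B')$, we call $\gamma$ \emph{adjusted} if the following 2-form vanishes:
\begin{align*}
E&:=\dd\varphi+\tfrac12[\varphi\wedge\varphi]+\alpha_*(\xi'\wedge\varphi)+B'-\alpha_gB-\kappa(g,\fcurv(\xi,B))\\
&\phantom{:}=\dd\varphi+\tfrac12[\varphi\wedge\varphi]+\alpha_*(\xi'\wedge\varphi)+B'-B-\kappa(g,R(\xi)).
\end{align*}
The change of variables for gauge transformations is
\[
\Lambda(\gamma):=\alpha_g^{-1}\varphi+\kappa(g^{-1},\xi'),\qquad\lambda(\gamma):=j\Lambda(\gamma)\in\Omega^1(U,\fa).
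\]

\begin{lemma}\label{lem:key}
\begin{enumerate}[(a)]
\item Fix $\xi$, $\xi'$ and $g$ with $p\xi'=p\Ad_g(\xi-g^*\theta)$. Then $\lambda$ is a bijection from the gauge transformations $(g,\varphi)\colon\xi\to\xi'$ to $\Omega^1(U,\fa)$.
\item $\lambda(\gamma_1\gamma_2)=\lambda(\gamma_1)+\lambda(\gamma_2)-\tau(g_1,g_2)$.
\item $\lambda(\gamma\cdot h)=\lambda(\gamma)+\omega_\Gamma(h,t(h)^{-1}g)$.
\item Let $(\xi,B)$ and $(\xi',B')$ be adapted, with abelian curvings $b$ and $b'$. Then $\gamma$ is adjusted if and only if $\dd\lambda(\gamma)=c(p\xi',g)+b-b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The form $u(\Ad_g(\xi-g^*\theta)-\xi')$ solves \eqref{gauge}, so the solutions are an affine space over $\Omega^1(U,\fa)$. By centrality, adding an $\fa$-valued form to $\varphi$ adds the same form to $\lambda$.

(b) Let $\gamma_i\colon\xi_{i+1}\to\xi_i$. By \eqref{K1} and \eqref{K3},
\[
\Lambda(\gamma_1\gamma_2)=\Lambda(\gamma_1)+\alpha_{g_2}^{-1}\varphi_2+\kappa\big(g_2^{-1},\Ad_{g_1}^{-1}(\xi_1+t\varphi_1)\big),
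\]
and the last argument equals $\xi_2-g_1^*\theta$ by \eqref{gauge}.

(c) Put $g_0:=t(h)^{-1}g$. We have $\alpha_{g_0}^{-1}\Ad_h^{-1}=\alpha_g^{-1}$, and $\alpha_{g_0}^{-1}(\tilde\alpha_h)_*\xi'+\kappa(g_0^{-1},\xi')=\kappa(g^{-1},\xi')$ by \eqref{K7}. Hence $\Lambda(\gamma\cdot h)=\Lambda(\gamma)+\alpha_{g_0}^{-1}(h^*\theta)$.

(d) The map $t$ sends the first three terms of $E$ to $R(\xi'+t\varphi)-R(\xi')=\Ad_gR(\xi)-R(\xi')$. With \eqref{K4} we obtain $utE=u\,\fcurv(\xi,B)-u\,\fcurv(\xi',B')=0$. Thus $E=jE$.

Put $\vartheta:=g^*\theta$ and $\zeta:=\xi-\vartheta$, so that $\Ad_g\zeta=\xi'+t\varphi$. Then
\begin{align*}
\Lambda(\gamma)&=\varphi+\kappa(g^{-1},\Ad_g\zeta)=\varphi-\kappa(g,\zeta),\\
\tfrac12[\varphi\wedge\varphi]+\alpha_*(\xi'\wedge\varphi)&=\chi(\Ad_g\zeta)-\chi(\xi')=\chi(\zeta)+\tfrac12\kappa(g,[\zeta\wedge\zeta])-\chi(\xi'),\\
\kappa(g,R(\xi))&=\dd\kappa(g,\zeta)-\kappa_*(\vartheta\wedge\zeta)+\tfrac12\kappa(g,[\zeta\wedge\zeta]),\\
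\chi(\xi)&=\chi(\zeta)+\kappa_*(\vartheta\wedge\zeta)+\chi(\vartheta)+\langle p\zeta\wedge p\vartheta\rangle.
\end{align*}
The first line uses \eqref{K3} and \eqref{K1}, and the second uses \eqref{K5} and \eqref{K6}. The third uses $R(\xi)=\dd\zeta+[\vartheta\wedge\zeta]+\frac12[\zeta\wedge\zeta]$ and the right side of \eqref{K6} as the derivative of $\kappa$. The fourth is bilinearity. Substituting,
\[
E=\dd\Lambda(\gamma)+(B'-\chi(\xi'))-(B-\chi(\xi))-\chi(\vartheta)-\langle p\zeta\wedge p\vartheta\rangle.
\]
By invariance, $\langle p\zeta\wedge p\vartheta\rangle=\langle p\xi'\wedge p\,g^*\bar\theta\rangle$. Therefore $E=jE=\dd\lambda(\gamma)+b'-b-c(p\xi',g)$.
\end{proof}

The next lemma records two standard rules, which underlie the tensor product of 2-group bundles. They follow quickly from Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(a)]
\item Adjusted gauge transformations between adapted $\Gamma$-connections are closed under products and inverses.
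\item $(\gamma_1\cdot h)\gamma_2=(\gamma_1\gamma_2)\cdot h$ and $\gamma_1(\gamma_2\cdot h)=(\gamma_1\gamma_2)\cdot\alpha(g_1,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The gauge transformation $(g_2,0)$ from $((g_1g_2)^*\theta,0)$ to $(g_1^*\theta,0)$ is adjusted, and both connections have zero fake curvature. For it, Lemma~\ref{lem:key}(d) reads
\[
\dd\tau(g_1,g_2)=B_\Gamma(g_1)+B_\Gamma(g_2)-B_\Gamma(g_1g_2)+\langle p\,g_1^*\theta\wedge p\,g_2^*\bar\theta\rangle.
\]
For any $\gamma_i=(g_i,\varphi_i)\colon\xi_{i+1}\to\xi_i$, the right side equals $c(p\xi_1,g_1)+c(p\xi_2,g_2)-c(p\xi_1,g_1g_2)$, by \eqref{gauge} and invariance. By Lemma~\ref{lem:key}(b), the form $E=\dd\lambda+b'-b-c$ is therefore additive under products.

(b) The first rule is immediate from the definitions. For the second, put $g_0:=t(h)^{-1}g_2$. By Lemma~\ref{lem:key}(a)--(c), we need
\[
\omega_\Gamma(\alpha(g_1,h),g_1g_0)-\omega_\Gamma(h,g_0)=\tau(g_1,g_2)-\tau(g_1,g_0).
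\]
This follows from the product rule $\alpha(g_1,h)^*\theta=\alpha_{g_1}(h^*\theta+(\tilde\alpha_h)_*g_1^*\theta)$ and \eqref{K7}.
\end{proof}

\section{Bundle gerbes with connections}
\label{sec:gerbes}

We recall the definitions of \cite[\S\S 3--4]{Wal26} in the language of groupoids and bimodules. A \emph{chart} of a manifold $M$ is a surjective submersion $Y\to M$ with an adapted $\Gamma$-connection $(\xi,B)$ on $Y$. Its abelian curving is denoted by $b$.

\begin{definition}\label{def:bundle}
A \emph{$\Gamma$-bundle from a chart $Y$ to a chart $Y'$} is a principal $H$-bundle $X\to Y\times_MY'$ with an adjusted gauge transformation $\gamma_X\colon(\xi,B)\to(\xi',B')$ on its total space, such that $\gamma_X(xh)=\gamma_X(x)\cdot h$ on $X\times H$. Isomorphisms are required to preserve $\gamma_X$.
\end{definition}

The two components of $\gamma_X$ are the anchor and the adjusted connection of \cite{Wal26}. We write the anchor as $x\mapsto|x|\in G$ and call $|x|$ the \emph{degree} of $x$. We write $x\colon y\to y'$ if $x$ lies over $(y,y')$.

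\begin{definition}\label{def:product}
Let $X_2$, $X_1$, $X_3$ be $\Gamma$-bundles from $Y$ to $Y'$, from $Y'$ to $Y''$, and from $Y$ to $Y''$, respectively. A \emph{product} is a smooth map $X_1\times_{Y'}X_2\to X_3$ over $Y\times_MY''$ that satisfies
\begin{equation}\label{product}
|x_1x_2|=|x_1||x_2|,\qquad(x_1h)x_2=(x_1x_2)h,\qquad x_1(x_2h)=(x_1x_2)\,\alpha(|x_1|,h),
\end{equation}
as well as $\gamma_{X_3}(x_1x_2)=\gamma_{X_1}(x_1)\gamma_{X_2}(x_2)$.
\end{definition}

In other words, a product is a connection-preserving isomorphism $X_1\otimes X_2\to X_3$ over $Y\times_MY'\times_MY''$.

\begin{definition}\label{def:gerbe}
A \emph{$\Gamma$-bundle gerbe with adapted and adjusted connection} is a chart $Y$ and a $\Gamma$-bundle $Q$ from $Y$ to $Y$ with an associative product. A \emph{1-morphism} $(Y,Q)\to(Y',Q')$ is a $\Gamma$-bundle $X$ from $Y$ to $Y'$ with products $Q'\times_{Y'}X\to X$ and $X\times_YQ\to X$ that are commuting actions. A \emph{2-morphism} is an isomorphism commuting with both actions. The composite of 1-morphisms $X$ and $X'$ is $X'\otimes_{Q'}X$, the quotient of $X'\times_{Y'}X$ by $(w'x',w)\sim(w',x'w)$ for $x'\in Q'$.
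\end{definition}

The product makes $Q$ a groupoid over $Y$. Its units $e$ have degree $1$, and the connection vanishes along them. They act as identities on every 1-morphism, since they act by idempotent bijections.

\begin{remark}
In \cite{Wal26}, the bundle of a 1-morphism may live over an auxiliary surjective submersion $Z\to Y\times_MY'$, and the two actions are packaged as one isomorphism $\nu$ over $Z\times_MZ$. This is the usual alternative presentation of the same bicategory, cf.\ \cite{Ste00} and \cite[\S 2]{Wal07}. Indeed, evaluating $\nu$ on units gives a descent datum for the bundle along $Z\to Y\times_MY'$, which is compatible with $\nu$ and with all 2-morphisms. Principal bundles, maps and forms descend, and all conditions on them are local. So we may take $Z=Y\times_MY'$. Then $\nu$ and the actions determine each other: $\nu(w_2\otimes x)=x'\otimes w_1$ if and only if $w_2x=x'w_1$.
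\end{remark}

For the crossed module $A\to1$, these definitions give \emph{$A$-bundle gerbes with connection}. A chart then carries just a curving $b$, and a bundle from $Y$ to $Y'$ is a principal $A$-bundle with a connection $\lambda$ such that $\dd\lambda=b-b'$. Products are $A$-bilinear and add the connections.

Some 1-morphisms of $A$-bundle gerbes come from \emph{refinements}. These are given by a map $f\colon Y\to Y'$, an $A$-equivariant functor $Q\to Q'$ over $f$, and a 1-form $\tau$ on $Y$. Precomposing a 1-morphism $X$ with a refinement pulls $X$ back along $f$, adds $\tau$ to its connection, and lets $Q$ act through the functor.

\section{Lifting theory}
\label{sec:lifting}

Let $P\to M$ be a principal $F$-bundle with connection $\eta$, and define $\delta\colon P^{[2]}\to F$ by $z_1\delta(z_1,z_2)=z_2$. We first describe lifts of $P$ in abelian terms. We then find that trivializations of $\CS$ have the same description.

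\subsection{Lifts and graded bundles}

A $\Gamma$-bundle gerbe $\mathcal G=(Y,Q)$ has an underlying $F$-bundle $p_*\mathcal G=(Y\times F)/{\sim}$. Here $(y,f)\sim(y',p(|x|)f)$ for $x\colon y\to y'$ in $Q$, and the connection is induced by $p\xi$. The same formula assigns a bundle isomorphism to each 1-morphism. A \emph{lift} of $P$ is such a $\mathcal G$ with a connection-preserving isomorphism $p_*\mathcal G\to P$. Lifts, 1-morphisms commuting with the isomorphisms to $P$, and all 2-morphisms form the bicategory $\Lift(P)$.

A \emph{$P$-chart} is a chart $Y$ with a smooth map $s\colon Y\to P$ over $M$ such that $s^*\eta=p\xi$. A $\Gamma$-bundle $X$ between $P$-charts is \emph{graded} if
\[
s'(y')\,p(|x|)=s(y)\quad\text{for all }x\colon y\to y'\text{ in }X.
\]
Let $s(y)$ be the image of $[y,1]$ under $p_*\mathcal G\to P$. We see that a lift is the same as a bundle gerbe on a $P$-chart with $Q$ graded, and that a 1-morphism of lifts is a 1-morphism with $X$ graded.

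For $P$-charts $Y$ and $Y'$ consider
\[
K_{Y,Y'}:=\{(y',g,y)\in Y'\times G\times Y\mid s'(y')\,p(g)=s(y)\}.
\]
This is the pullback of $p\colon G\to F$ along $\delta(s'(y'),s(y))$. It is therefore a principal $H/A$-bundle over $Y\times_MY'$, with action $(y',g,y)h:=(y',t(h)^{-1}g,y)$. A graded bundle maps to it equivariantly by $x\mapsto(y',|x|,y)$.

\begin{proposition}\label{prop:dictionary}
Put $\lambda:=\lambda(\gamma_X)$. Then a graded $\Gamma$-bundle $X$ from $Y$ to $Y'$ is the same as a principal $A$-bundle $X\to K_{Y,Y'}$ with a connection $\lambda$ and a smooth $H$-action that extends the $A$-action and covers the action on $K_{Y,Y'}$, such that
\begin{equation}\label{abelian-bundle}
\dd\lambda(x)=c(s'^*\eta,|x|)+b-b'\quad\text{and}\quad\lambda(xh)=\lambda(x)+\omega_\Gamma(h,|xh|).
\end{equation}
The two descriptions have the same isomorphisms. A map between graded bundles satisfying \eqref{product} is a product if and only if
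\begin{equation}\label{abelian-product}
\lambda(x_1x_2)+\tau(|x_1|,|x_2|)=\lambda(x_1)+\lambda(x_2).
\end{equation}
\end{proposition}

\begin{proof}
Let $X\to K_{Y,Y'}$ be $H$-equivariant. If $X$ is a principal $H$-bundle over $Y\times_MY'$, this map is locally $U\times H\to U\times H/A$, and so it is a principal $A$-bundle. Conversely, if it is a principal $A$-bundle, then $X\to Y\times_MY'$ has local sections $x\colon U\to X$. The map $U\times H\to X|_U$, $(v,h)\mapsto x(v)h$, is a morphism of principal $A$-bundles over $U\times H/A$, hence a diffeomorphism.

Since $\eta$ is a connection and $s=s'\,p(g)$ on $X$, the hypothesis of Lemma~\ref{lem:key}(a) holds there. So $\gamma_X$ and $\lambda$ determine each other, and equations between gauge transformations with the same $g$ can be tested on $\lambda$. Parts (d), (c) and (b) of that lemma turn adjustedness, equivariance and multiplicativity of $\gamma_X$ into \eqref{abelian-bundle} and \eqref{abelian-product}. For $h\in A$, the second equation in \eqref{abelian-bundle} says that $\lambda$ is a connection.
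\end{proof}

Suppose that $s$ and $s'$ are surjective submersions. The \emph{neutral part} $X^1:=\{x\in X: |x|=1\}$ is a principal $A$-bundle over $Y\times_PY'$. By \eqref{normalized}, it satisfies $\dd\lambda=b-b'$, and products with a neutral factor simply add the connections. Hence neutral parts of lifts and of their 1-morphisms are $A$-bundle gerbes and 1-morphisms \emph{over $P$}.

\subsection{The Chern-Simons bundle 2-gerbe}

The $A$-bundle gerbe $\mathcal G_\Gamma$ over $F$ has the submersion $p\colon G\to F$ and the curving $B_\Gamma$. Its groupoid is $\Gamma_1=H\times G$, with arrows $(h,g)\colon g\to t(h)g$ and connection $\omega_\Gamma$. The 2-gerbe $\CS$ consists of the following \cite[\S\S 5.1, 5.2, 6.1]{Wal26}.
\begin{itemize}
\item The submersion $P\to M$ and the 3-form $C(\eta)$.
\item The gerbe $\mathcal H$ over $P^{[2]}$, which is $\delta^*\mathcal G_\Gamma$ with $\langle\pr_1^*\eta\wedge\delta^*\bar\theta\rangle$ added to the curving. Its curving is thus $c(\pr_1^*\eta,g)$.
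\item The refinement $\mathcal M\colon\mathcal H_{12}\otimes\mathcal H_{23}\to\mathcal H_{13}$ over $P^{[3]}$. It is given by the multiplication of $G$, the multiplication $(h_1,g_1)(h_2,g_2)=(h_1\alpha(g_1,h_2),g_1g_2)$ of $\Gamma_1$, and the 1-form $\tau$. It is strictly associative, and the associator is the identity.
\end{itemize}
Here and below, indices on gerbes and their morphisms denote pullbacks to $P^{[k]}$.

We recall the bicategory $\Triv(\CS)$ \cite{Ste04,Wal13}; all of its data carry or preserve connections. A \emph{trivialization} $\TT$ consists of an $A$-bundle gerbe $\mathcal S$ over $P$, a 1-morphism $\mathcal A\colon\mathcal H\otimes\mathcal S_2\to\mathcal S_1$, and a 2-morphism
\[
\sigma\colon\mathcal A_{12}\circ(\id\otimes\mathcal A_{23})\Rightarrow\mathcal A_{13}\circ(\mathcal M\otimes\id).
\]
Over $P^{[4]}$, applying $\sigma_{234}$ and then $\sigma_{124}$ must agree with applying $\sigma_{123}$ and then $\sigma_{134}$. The \emph{covariant derivative} of $\TT$ is the 3-form on $M$ that pulls back to $C(\eta)+\curv(\mathcal S)$.

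A 1-morphism $\TT\to\TT'$ consists of $\mathcal B\colon\mathcal S\to\mathcal S'$ and $\beta\colon\mathcal B_1\circ\mathcal A\Rightarrow\mathcal A'\circ(\id\otimes\mathcal B_2)$. Over $P^{[3]}$, applying $\sigma$ and then $\beta_{13}$ must agree with applying $\beta_{12}$, $\beta_{23}$ and $\sigma'$ in turn. A 2-morphism is a 2-morphism $\mathcal B\Rightarrow\tilde{\mathcal B}$ that intertwines $\beta$ and $\tilde\beta$.

Write $\mathcal S=(Y,s,b,L)$, with submersion $s\colon Y\to P$, curving $b$ and groupoid $L$. We make $Y\to P\to M$ a $P$-chart, using $\xi:=q(s^*\eta)$ and the abelian curving $b$ (Lemma~\ref{lem:curving}). We do the same for $\mathcal S'$. An \emph{$(L',L)$-module} is a graded $\Gamma$-bundle from $Y$ to $Y'$ with commuting smooth actions of $L'$ on the left and $L$ on the right. These actions must be $A$-bilinear, commute with $H$, preserve the degree, and add the connections $\lambda$.

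\begin{lemma}\label{lem:unpack}
\begin{enumerate}[(a)]
\item The 1-morphisms $\mathcal H\otimes\mathcal S_2\to\mathcal S'_1$ and their 2-morphisms are the $(L',L)$-modules and their isomorphisms.
\item A trivialization is a gerbe $\mathcal S$ and an $(L,L)$-module $Q$ with an associative product $\sigma$ such that, for $l\in L$,
\begin{equation}\label{L-laws}
(lx_1)x_2=l(x_1x_2),\qquad(x_1l)x_2=x_1(lx_2),\qquad(x_1x_2)l=x_1(x_2l).
\end{equation}
\item A 1-morphism of trivializations is a 1-morphism $N\colon\mathcal S\to\mathcal S'$ with an isomorphism $\beta\colon N\otimes_LQ\to Q'\otimes_{L'}N$ of $(L',L)$-modules such that
\begin{equation}\label{beta}
\beta\circ(\id\otimes\sigma)=(\sigma'\otimes\id)\circ(\id\otimes\beta)\circ(\beta\otimes\id).
\end{equation}
A 2-morphism is a 2-morphism $\epsilon\colon N\to\tilde N$ with $\tilde\beta\circ(\epsilon\otimes\id)=(\id\otimes\epsilon)\circ\beta$.
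\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $(z_1,z_2)\in P^{[2]}$, a point of the submersion of $\mathcal H\otimes\mathcal S_2$ is a pair $(g,y)$ with $z_1p(g)=z_2=s(y)$. A point of the submersion of $\mathcal S'_1$ is a $y'$ with $s'(y')=z_1$. Their fibre product is $K_{Y,Y'}$. So a 1-morphism is an $A$-bundle $X$ over $K_{Y,Y'}$ satisfying the first equation of \eqref{abelian-bundle}, with commuting actions of $L'$ and $\Gamma_1\otimes L$. The latter amounts to commuting actions of $\Gamma_1$ and $L$. An action of $\Gamma_1$ is an $H$-action, $xh:=x\cdot(h,t(h)^{-1}|x|)$. It preserves the connections exactly when the second equation of \eqref{abelian-bundle} holds. Now apply Proposition~\ref{prop:dictionary}.

(b) Let $Q$ be the module of $\mathcal A$. The source of $\sigma$ is $Q\otimes_LQ$, with connection $\lambda(x_1)+\lambda(x_2)$, and the two copies of $\Gamma_1$ act on the two factors. As $\mathcal M$ is a refinement, the target is the pullback of $Q$ along $(y',g_1,g_2,y)\mapsto(y',g_1g_2,y)$. It has the connection $\lambda+\tau$, and $\Gamma_1\times\Gamma_1$ acts through the multiplication. Thus $\sigma$ is a smooth map $Q\times_YQ\to Q$ that multiplies degrees and satisfies \eqref{L-laws}, \eqref{abelian-product} and
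\[
(x_1h_1)(x_2h_2)=(x_1x_2)\,h_1\alpha(|x_1h_1|,h_2).
\]
This last equation is equivalent to the two $H$-rules in \eqref{product}. So $\sigma$ is a product by Proposition~\ref{prop:dictionary}. The two 2-morphisms over $P^{[4]}$ send $x_1\otimes x_2\otimes x_3$ to $x_1(x_2x_3)$ and to $(x_1x_2)x_3$.

(c) If $N$ is the bundle of $\mathcal B$, the source and target of $\beta$ are $N\otimes_LQ$ and $Q'\otimes_{L'}N$. They are modules by (a). The two equations are the defining conditions, written on total spaces.
\end{proof}

\subsection{The lifting theorem}

By Lemma~\ref{lem:unpack}(b), every trivialization $\TT$ contains a lift of $P$, namely
\[
\Psi(\TT):=(Y,s,Q,\sigma).
\]
Only $L$ has been forgotten, and it can be recovered. The map $\iota\colon L\to Q^1$, $l\mapsto le$, is a connection-preserving morphism of principal $A$-bundles, hence an isomorphism. By \eqref{L-laws} it satisfies $\iota(l)x=lx$ and $x\iota(l)=xl$; in particular it is multiplicative. From now on we identify $L$ with $Q^1$, so that both actions of $L$ on $Q$ are given by the product.

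\begin{lemma}\label{lem:hom}
For trivializations $\TT$ and $\TT'$, the assignments $(N,\beta)\mapsto N\otimes_LQ$ and $\epsilon\mapsto\epsilon\otimes\id$ define an equivalence of categories
\[
\Psi\colon\mathrm{Hom}(\TT,\TT')\to\mathrm{Hom}(\Psi(\TT),\Psi(\TT')).
\]
\end{lemma}

\begin{proof}
Let $N$ and $\beta$ be as in Lemma~\ref{lem:unpack}(c), but do not yet assume \eqref{beta}. In the graded bundle $X:=N\otimes_LQ$ write $nx:=n\otimes x$ and $x'n:=\beta^{-1}(x'\otimes n)$. Every element can be written in both ways. The formulas
\[
(nx_1)x_2:=n(x_1x_2)\quad\text{and}\quad x_1'(x_2'n):=(x_1'x_2')n
\]
define a right $Q$-action and a left $Q'$-action. Both are products, because they inherit \eqref{product} and \eqref{abelian-product} from $\sigma$ and $\sigma'$.

Suppose $nx_1=x_1'n_1$ and $n_1x_2=x_2'n_2$. Then \eqref{beta} says $n(x_1x_2)=(x_1'x_2')n_2$. The left side is $(x_1'n_1)x_2$ and the right side is $x_1'(n_1x_2)$. So \eqref{beta} is equivalent to
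\begin{equation}\label{mixed}
(x'n)x=x'(nx)\quad\text{for all composable }x'\in Q',\ n\in N,\ x\in Q.
\end{equation}
Assume this. Then the actions commute, since both $(x_1'(x_2'n))x$ and $x_1'((x_2'n)x)$ equal $(x_1'x_2')(nx)$. Hence $X$ is a 1-morphism of lifts. Taking units in \eqref{mixed} gives $en=ne$. Therefore $n\mapsto ne$ identifies $N$ with $X^1$, and under this identification $nx$ and $x'n$ are given by the two actions.

\emph{Fully faithful.} A 2-morphism $\epsilon$ of trivializations induces the map $nx\mapsto\epsilon(n)x$. The condition on $\epsilon$ says that this map is also $x'n\mapsto x'\epsilon(n)$. So it commutes with both actions, and it restricts to $\epsilon$ on $N$. Conversely, a 2-morphism $X\to\tilde X$ of lifts restricts to a 2-morphism $\epsilon$ between the neutral parts. It is given by both formulas, so $\epsilon$ satisfies the condition.

\emph{Essentially surjective.} Let $X\colon\Psi(\TT)\to\Psi(\TT')$ be any 1-morphism, and put $N:=X^1$. The actions give maps
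\[
N\otimes_LQ\xrightarrow{\;m\;}X\xleftarrow{\;m'\;}Q'\otimes_{L'}N.
\]
They are morphisms of principal $A$-bundles over $K_{Y,Y'}$, hence isomorphisms. They commute with $L'$, $L$ and $H$, and they preserve $\lambda$ by \eqref{normalized}. Put $\beta:=m'^{-1}\circ m$. Under $m$, the two actions defined by $\beta$ are the given actions on $X$. So \eqref{mixed} holds, and $m$ is a 2-isomorphism $\Psi(N,\beta)\cong X$.
\end{proof}

\begin{lemma}\label{lem:functor}
$\Psi$ is a (weak) 2-functor $\Triv(\CS)\to\Lift(P)$.
\end{lemma}

\begin{proof}
Let $(N,\beta)\colon\TT\to\TT'$ and $(N',\beta')\colon\TT'\to\TT''$ have the images $X$ and $X'$. Their composite is $N'\otimes_{L'}N$ with $(\beta'\otimes\id)\circ(\id\otimes\beta)$. Its image is
\[
X''=N'\otimes_{L'}X=N'\otimes_{L'}Q'\otimes_{L'}N=X'\otimes_{L'}N,
\]
where $Q$ acts through $X$ and $Q''$ acts through $X'$. Consider
\[
X'\times_{Y'}X\to X'',\qquad(w',w)=(n'x_1',\,x_2'n)\mapsto n'\otimes x_1'x_2'\otimes n.
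\]
This is a product and is balanced over $Q'$, since $\sigma'$ is an associative product. Its value equals both $n'\otimes x_1'w$ and $w'x_2'\otimes n$, so it commutes with $Q$ and with $Q''$. It thus induces a 2-isomorphism $X'\otimes_{Q'}X\cong X''$. Identities are preserved by $L\otimes_LQ\cong Q$.

On neutral parts these isomorphisms are the identities of $N'\otimes_{L'}N$ and of $L$. By the proof of Lemma~\ref{lem:hom}, a 2-morphism is determined by its neutral part. Naturality and the associativity and unit axioms can therefore be checked on neutral parts, where they are trivial.
\end{proof}

\begin{lemma}\label{lem:objects}
Every lift is isomorphic to $\Psi(\TT)$ for some trivialization $\TT$.
\end{lemma}

\begin{proof}
Let $(Y,s,Q)$ be a lift. Suppose first that $s$ is a surjective submersion and $\xi=q(s^*\eta)$. Then $\mathcal S:=(Y,s,b,Q^1)$ is an $A$-bundle gerbe over $P$, and the product makes $Q$ a $(Q^1,Q^1)$-module satisfying \eqref{L-laws}. By Lemma~\ref{lem:unpack}(b) this is a trivialization, and its image under $\Psi$ is the given lift.

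We reduce to this case by conjugation. Put $\hat Y:=Y\times G$ and $\hat s(y,k):=s(y)p(k)$. The map $\hat s$ is the composite $Y\times G\to Y\times F\cong Y\times_MP\to P$, so it is a surjective submersion. Make $\hat Y$ a $P$-chart with
\[
\hat\xi:=q(\hat s^*\eta)\quad\text{and}\quad\hat b:=b-c(s^*\eta,k).
\]
By Lemma~\ref{lem:key}(a) there is a gauge transformation $\gamma=(k,\varphi)\colon\hat\xi\to\xi$ on $\hat Y$ with $\lambda(\gamma)=0$. It is adjusted by Lemma~\ref{lem:key}(d).

Let $\hat Q:=G\times Q\times G$, where $(k',x,k)\colon(y,k)\to(y',k')$ for $x\colon y\to y'$. Define
\begin{gather*}
(k',x,k)h:=(k',x\,\alpha(k',h),k),\qquad(k'',x_1,k')(k',x_2,k):=(k'',x_1x_2,k),\\
\gamma_{\hat Q}(k',x,k):=\gamma(y',k')^{-1}\,\gamma_Q(x)\,\gamma(y,k).
\end{gather*}
By Lemma~\ref{lem:rules}, $\gamma_{\hat Q}$ is adjusted and equivariant, and it is multiplicative by construction. The degree of $(k',x,k)$ is $k'^{-1}|x|k$, so $\hat Q$ is graded and inherits \eqref{product} from $Q$. Thus $(\hat Y,\hat s,\hat Q)$ is a lift of the kind treated first.

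Omitting $k'$ and $\gamma(y',k')^{-1}$ from these formulas makes $Q\times G$ a 1-morphism $\hat Q\to Q$ of lifts. Omitting $k$ and $\gamma(y,k)$ makes $G\times Q$ a 1-morphism $Q\to\hat Q$. They are mutually inverse, by the balanced products $(x_1,k)(k,x_2):=x_1x_2$ and $(k',x_1)(x_2,k):=(k',x_1x_2,k)$.
\end{proof}

\begin{theorem}\label{thm:lifting}
For every principal $F$-bundle $P$ with connection, the 2-functor
\[
\Psi\colon\Triv(\CS)\to\Lift(P)
\]
is an equivalence of bicategories. It commutes strictly with connection-preserving isomorphisms $P\to P'$. The adjusted curvature of $\Psi(\TT)$ is the covariant derivative of $\TT$.
\end{theorem}

\begin{proof}
A 2-functor is an equivalence if it is essentially surjective and induces equivalences on all Hom-categories \cite[Thm.~7.4.1]{JY21}. So the first claim follows from Lemmas~\ref{lem:hom}, \ref{lem:functor} and \ref{lem:objects}.

A connection-preserving isomorphism $f\colon P\to P'$ acts on both bicategories by replacing every map $s$ with $f\circ s$. This changes neither $s^*\eta$ nor $K_{Y,Y'}$, and so it commutes with $\Psi$.

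Finally, the covariant derivative of $\TT$ pulls back to $C(s^*\eta)+\dd b$ on $Y$. By Lemma~\ref{lem:curving} this is $\curv_\kappa(\xi,B)$, which is by definition the pullback of the adjusted curvature of $\Psi(\TT)$.
\end{proof}

\end{document}
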